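\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Non-existence of optimal maps: a short proof]
{A short proof of the non-existence of optimal transport maps for the repulsive harmonic cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\ge1$ we exhibit a piecewise constant density on two cubes in $\R^d$ for which the
$3$-marginal repulsive harmonic problem has exactly one minimizer, and this minimizer is not
induced by a map. This gives an elementary proof of a theorem of Gerolin, Kausamo and Rajala,
with uniqueness among all plans in place of uniqueness among symmetric ones.
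\end{abstract}

\maketitle

\section{Introduction}

Given a Borel probability measure $\mu$ in $\R^d$ with finite second moments, let $\Gamma_N(\mu)$
be the set of probability measures in $(\R^d)^N$ whose $N$ marginals all equal $\mu$. The
Monge-Kantorovich problem for the repulsive harmonic cost reads
\begin{equation}\label{MK}
\min_{\gamma\in\Gamma_N(\mu)}\int_{\R^{dN}}-\sum_{1\le i<j\le N}|x_i-x_j|^2\,\d\gamma(x_1,\dots,x_N).
\end{equation}
A plan is \emph{symmetric} if it is invariant under the permutations of $x_1,\dots,x_N$. It is
\emph{induced by a map from the $i$-th marginal} if it is concentrated on a graph over the
variable $x_i$.

Problem \eqref{MK} serves as a model for the Coulomb problem of density functional theory; see
the survey \cite{DMaGerNen}. For absolutely continuous $\mu$, an optimal map exists when $N=2$
by Brenier's theorem \cite{Bre91}, and for every $N$ if the sign of the cost is reversed
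\cite{GaSw}. In contrast, A. Gerolin, A. Kausamo and T. Rajala \cite[Theorem 1.1]{GKR} proved
that in every dimension there is an absolutely continuous $\mu$ with bounded support such that,
for $N=3$, no minimizer of \eqref{MK} is induced by a map from one of the marginals, and the
symmetric minimizer is unique.

We prove their theorem, with a different measure, in the following stronger form.

\begin{theorem}\label{thm:main}
Let $d\in\N$ and $N=3$. Let $\mu_R$ and $\mu_L$ be the uniform probability measures on the cubes
$R=(0,1)^d$ and $L=(-2,0)^d$, and set
\[
\mu=\tfrac23\mu_R+\tfrac13\mu_L .
\]
Then \eqref{MK} has exactly one minimizer. This minimizer is symmetric, and it is not induced by
a map from any of the marginals.
\end{theorem}

The measure in \cite{GKR} lives on five separated components. The proof there uses Brenier's
theorem, a case analysis of the components, and a reordering of the coordinates that reduces the
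problem to one with three different marginals; the case $d>1$ is treated afterwards. The
five-component construction has recently been adapted to the Coulomb cost in \cite{OAI}. The
proof below needs none of these steps, relies on no outside result, and is the same in all
dimensions.

Our minimizer is obtained by permuting triples with a repeated entry. Plans of this shape are
not new. A. Moameni and B. Pass \cite[Example 4.4]{MoaPass} found one as the unique minimizer
for the cost $xyz$ with equal marginals, and G. Friesecke \cite[Example 1.1]{Fri} found one for
a Frenkel-Kontorova cost on three sites. Couplings in which all variables but one coincide also
appear in the work of B. Wang and R. Wang on complete mixability \cite{WanWan}. What we add is
that, for the measure above, the constraint $x_1+x_2+x_3=0$ alone forces this shape.
\medskip

\noindent
\textbf{The idea of the proof:} The optimal plans are those on which $x_1+x_2+x_3=0$. Counting
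mass shows that such a plan puts one point in $L$ and two points $x,y$ in $R$. By the
parallelogram law, the mean of $|x-y|^2$ then depends only on $\mu$, and it equals zero. So the
triples are the permutations of $(x,x,-2x)$, and the first point does not determine which of the
other two is $-2x$. The strategy of obtaining uniqueness from a second quadratic quantity fixed
by the marginals is taken from \cite{GKR}.
\medskip

\noindent
\textbf{Plan of the paper:} Section \ref{sec:cost} contains the optimality criterion. In Section
\ref{sec:example} we prove Theorem \ref{thm:main} and then extend it to all $N\ge3$.

\section{Optimal plans for the repulsive harmonic cost}\label{sec:cost}

Expanding the squares gives, for $x_1,\dots,x_n\in\R^d$,
\begin{equation}\label{eq:squares}
\sum_{1\le i<j\le n}|x_i-x_j|^2=n\sum_{i=1}^n|x_i|^2-|x_1+\dots+x_n|^2 .
\end{equation}
For $n=2$ this is the parallelogram law. For $n=N$ it yields the following known criterion
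\cite{DMaGerNen}, which is also the starting point of \cite{GKR}.

\begin{proposition}\label{prop:zerosum}
If some plan in $\Gamma_N(\mu)$ is concentrated on $\Sigma=\{x_1+\dots+x_N=0\}$, then the
minimizers of \eqref{MK} are exactly the plans in $\Gamma_N(\mu)$ concentrated on $\Sigma$.
\end{proposition}

\begin{proof}
By \eqref{eq:squares}, the cost of $\gamma\in\Gamma_N(\mu)$ is
$\int|x_1+\dots+x_N|^2\,\d\gamma-N^2\int|x|^2\,\d\mu$. The second term does not depend on
$\gamma$. The first is non-negative, and it vanishes exactly when $\gamma(\Sigma)=1$.
\end{proof}

\section{The counterexample}\label{sec:example}

\subsection{Construction of the optimal plan}

Let $R$, $L$, $\mu_R$, $\mu_L$ and $\mu$ be as in Theorem \ref{thm:main}, and note that
$\mu_L=(-2\,\id)_\sharp\mu_R$. Define
\[
H_1(x)=(-2x,x,x),\qquad H_2(x)=(x,-2x,x),\qquad H_3(x)=(x,x,-2x),
\]
and
\[
\gamma_0=\frac13\sum_{k=1}^3(H_k)_\sharp\mu_R .
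\]
The plan $\gamma_0$ is symmetric, each of its marginals is $\frac23\mu_R+\frac13\mu_L=\mu$, and
it is concentrated on $\Sigma$. By Proposition \ref{prop:zerosum} it is a minimizer of
\eqref{MK}.

\subsection{The minimizer is unique and non-graphical}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\gamma$ be any minimizer. Then $\gamma$-almost every triple lies in $(L\cup R)^3$ and, by
Proposition \ref{prop:zerosum}, has sum zero. Three points of $R$ cannot have sum zero, so the
sets $A_k=\{x_k\in L\}$, $k=1,2,3$, cover $\gamma$-almost every triple. Each of them has measure
$\mu(L)=1/3$, so they are also disjoint up to $\gamma$-null sets.

Thus $\gamma$-almost every triple $(x_1,x_2,x_3)$ consists, in some order, of two points
$x,y\in R$ and the point $-(x+y)\in L$. Put $u(z)=2|z|^2$ for $z\in R$ and $u(z)=-|z|^2$ for
$z\in L$. For such a triple,
\[
u(x_1)+u(x_2)+u(x_3)=2|x|^2+2|y|^2-|x+y|^2=|x-y|^2 .
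\]
The integral of the left-hand side with respect to $\gamma$ is
\[
3\int u\,\d\mu=\int_R\big(2u(z)+u(-2z)\big)\,\d\mu_R(z)=\int_R\big(4|z|^2-4|z|^2\big)\,\d\mu_R(z)=0 .
\]
Hence $x=y$ almost everywhere, that is, $(x_1,x_2,x_3)=H_k(-x_k/2)$ for $\gamma$-almost every
triple in $A_k$. The $k$-th marginal of $\gamma|_{A_k}$ is $\mu|_L=\frac13\mu_L$, and so
$\gamma|_{A_k}=\frac13(H_k)_\sharp\mu_R$. Summing over $k$ gives $\gamma=\gamma_0$.

Finally, any set on which $\gamma_0$ is concentrated contains both $H_2(x)$ and $H_3(x)$ for
$\mu_R$-almost every $x$. These are two different triples with the same first entry, so the set
is not a graph over $x_1$. By the symmetry of $\gamma_0$, it is not a graph over $x_2$ or $x_3$
either.
\end{proof}

\subsection{The case of $N$ marginals}

The argument extends to any number of marginals, and the shape of $\mu_R$ plays no role. From now
on, let $R=\{x\in\R^d : x\cdot e>0\}$ be an open half-space, where $e\ne0$, and let $L=-R$.

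\begin{theorem}\label{thm:N}
Let $N\ge3$, let $\nu$ be a probability measure with finite second moments and $\nu(R)=1$, and
set
\[
\mu=\frac{N-1}{N}\,\nu+\frac1N\,\big(-(N-1)\,\id\big)_\sharp\nu .
\]
Let $H_k(x)\in(\R^d)^N$ have $k$-th entry $-(N-1)x$ and all other entries $x$. Then
$\gamma_0=\frac1N\sum_{k=1}^N(H_k)_\sharp\nu$ is the only minimizer of \eqref{MK}. It is not
concentrated on a union of fewer than $N-1$ graphs over any one of the variables.
\end{theorem}

\begin{proof}
Write $n=N-1$. The plan $\gamma_0$ is symmetric, belongs to $\Gamma_N(\mu)$ and is concentrated
on $\Sigma$. By Proposition \ref{prop:zerosum} it is optimal, and every minimizer $\gamma$ is
concentrated on $\Sigma$. The $N$ sets $A_k=\{x_k\in L\}$ cover $\gamma$-almost every point and
have measure $1/N$ each. So $\gamma$-almost every $N$-tuple consists of $n$ points
$y_1,\dots,y_n\in R$ and the point $-(y_1+\dots+y_n)\in L$. With $u(z)=n|z|^2$ on $R$ and
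$u(z)=-|z|^2$ on $L$, identity \eqref{eq:squares} gives
\[
\int\sum_{1\le i<j\le n}|y_i-y_j|^2\,\d\gamma=N\int u\,\d\mu
=\int_R\big(n\,u(z)+u(-nz)\big)\,\d\nu(z)=0 .
\]
Therefore $(x_1,\dots,x_N)=H_k(-x_k/n)$ almost everywhere on $A_k$. As the $k$-th marginal of
$\gamma|_{A_k}$ is $\frac1N(-n\,\id)_\sharp\nu$, we get
$\gamma|_{A_k}=\frac1N(H_k)_\sharp\nu$, and hence $\gamma=\gamma_0$.

A set on which $\gamma_0$ is concentrated contains, for $\nu$-almost every $x$, the $N-1$
different points $H_2(x),\dots,H_N(x)$, all with first entry $x$. Together with the symmetry of
$\gamma_0$, this proves the last claim.
\end{proof}

In particular, choosing $\nu$ with a density in $C_c^\infty(R)$ gives, for all $N\ge3$ and
$d\ge1$, a counterexample with a smooth and compactly supported density.

\end{document}
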